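# RIGID INTERFACES, STEPS, AND WALL REPULSION: THE TRANSFER MATRIX SPECTRUM OF 3d ISING CYLINDERS

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We derive rigorously the leading transfer matrix eigenvalues of a low-temperature $3d$ Ising cylinder of cross-section $H\times P$ containing one rigid interface. For antiperiodic boundary conditions we prove the form proposed by Privman and Švrakić, including the conjectured powers of $P$, and calculate its amplitudes. For $\pm$ walls we show that the proposed spectrum is incorrect at every fixed aspect ratio. Wall repulsion reduces the available height to $H-2sP/m$, where $s$ is the step free energy and $1/m$ is the bulk correlation length. The levels expelled from the band follow a different exponential law, which we determine.

## 1. Rigid Interfaces in Long Cylinders

This article concerns the largest transfer matrix eigenvalues of an Ising cylinder in which the boundary conditions force one interface. Below the roughening temperature the interface keeps a fixed height over long stretches, and changes height by rare steps which cross the cylinder. Privman's review (Ref. 1), following Ref. 2, obtains the spectrum by treating this height as a directed walk. Here we start from the Ising model itself.

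The spins occupy sites $(x,y,z)$ of the cubic lattice, with $x$ along the cylinder, $1\le y\le P$ and $1\le z\le H$. The *sides*, in the $y$ direction, are periodic or free. The vertical boundary conditions are either antiperiodic, or $\pm$, with the layer $z=0$ fixed at $-$ and the layer $z=H+1$ at $+$. A broken bond has weight $e^{-\beta}$, where $\beta=2J/kT$. The transfer matrix $\mathsf T$ assigns to two consecutive slices the weight of the bonds between them and the square root of the weight of the bonds within them. It is symmetric and positive definite. Its eigenvalues $\Lambda_0>\Lambda_1\ge\dots$ define the correlation lengths $\xi_j=1/\ln(\Lambda_0/\Lambda_j)$.

The predictions (5.7) and (5.6) of Ref. 1 are, respectively,

$$\xi_j\simeq\gamma_{ap}P^we^{sP}\Big(\sin\frac{\pi j}{2H}\Big)^{-2},\tag{1.1}$$

$$\xi_j\simeq\gamma_\pm P^we^{sP}\Big[\sin\frac{\pi(j+2)}{2(H+1)}\,\sin\frac{\pi j}{2(H+1)}\Big]^{-1},\qquad 1\le j<H .\tag{1.2}$$

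The values $w=\frac12$ for periodic sides and $w=0$ for free sides were conjectured there, and the amplitudes were left open. A numerical study of small cross-sections (Ref. 3) supported the exponential in (1.1), but obtained no consistent estimates from (1.2).

The closest rigorous work is that of Borgs and Imbrie (Ref. 4). They treated tunneling among a fixed number of bulk phases, including the power $\frac12$ in two dimensions, and we borrow their idea of reading eigenvalues from cluster expansions of partition functions. The expansions for a rigid interface and for one step go back to Refs. 5-8. Entropic repulsion has been established for height models (Refs. 9-10) and for an Ising interface above a floor (Refs. 11-12). These papers do not treat the present spectrum, where the number of competing states grows with $P$ and the repulsion competes with an exponentially small tunneling rate.

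Let $s$ and $\kappa$ be the reduced free energy and stiffness of a step along a lattice axis (Section 4). Let $m=-\lim n^{-1}\ln\langle\sigma_0;\sigma_{(0,0,n)}\rangle$ in a pure phase on $\mathbb Z^3$. We will find

$$s=\beta-2e^{-\beta}+O(e^{-2\beta}),\qquad \kappa=\tfrac12e^{\beta}+O(1),\qquad m=4\beta+O(1).$$

Throughout, $\beta$ is fixed above an absolute constant, $P\to\infty$, and $H$ is bounded by a fixed power of $P$.

**Theorem 1.** *Take antiperiodic boundary conditions and $H\ge\ln P$. Exactly $2H$ eigenvalues, counted with multiplicity, exceed $e^{-\beta/2}\Lambda_0$. Label their distinct values by $j=0,\dots,H$. All but the first and last are doubly degenerate, and (1.1) holds with relative error $O(1/P)$, uniformly in $j\geq1$. For periodic sides,*

$$w=\tfrac12,\qquad \gamma_{ap}=\sqrt{\pi/(8\kappa)} .\tag{1.3}$$

*For free sides, $w=0$ and $\gamma_{ap}=1/(4A)$, with $A$ given by (4.5).*

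**Theorem 2.** *Take $\pm$ boundary conditions and periodic sides, and put*

$$N=H-\rho_cP,\qquad \rho_c=2s/m=\tfrac12+O(1/\beta).$$

*(a) Fix $\delta>0$. If $N\ge\delta P$, then uniformly in $1\le j\le(1-\delta)N$,*

$$\xi_j=[1+o(1)]\sqrt{\frac{\pi P}{8\kappa}}\;e^{sP}\Big[\sin\frac{\pi(j+2)}{2N}\,\sin\frac{\pi j}{2N}\Big]^{-1}.\tag{1.4}$$

*(b) If $H/P\to\rho$ and $j/P\to\nu$, with $\max(0,\rho-\rho_c)<\nu<\rho$, then*

$$\ln\xi_j=\tfrac12m(H-j)+o(P).\tag{1.5}$$

Thus (1.2) is recovered when $H/P\to\infty$. At a fixed aspect ratio $\rho>\rho_c$ it survives for bounded $j$, with $\gamma_\pm=(1-\rho_c/\rho)^2\gamma_{ap}$. For every $\rho$, however, a fraction $\min(1,\rho_c/\rho)$ of the correlation lengths are exponentially shorter than (1.2) asserts. For a square cross-section this is about half of them. The reason is that a wall at distance $d$ costs the interface a free energy of about $e^{-md}$, which exceeds the step rate $e^{-sP}$ whenever $d<sP/m$.

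In what follows, $c$ denotes absolute constants and $C$ constants which may depend on $\beta$. Both may change from line to line.

## 2. Polymer Description of the Interface

We use the cluster expansion in the following form (Ref. 13). Consider a gas of objects which may not share a lattice vertex. Suppose that an object of size $n$ covers at most $cn$ vertices, and that the objects of size $n$ covering a given vertex have total absolute weight at most $e^{-(\beta-c)n}$. Then, for large $\beta$,

$$\ln Z=\sum_Y\phi(Y),\qquad \sum_{Y\ni v,\ \|Y\|\ge n}|\phi(Y)|\le e^{-(\beta-c)n}.\tag{2.1}$$

Here a cluster $Y$ is a connected collection of objects, with repetitions allowed, and $\|Y\|$ is its total size. The term $\phi(Y)$ is the product of their weights times a coefficient which depends only on which of them overlap.

In Sections 2-4 the boundary conditions are antiperiodic, $\sigma(x,y,z+H)=-\sigma(x,y,z)$. Let $|h\rangle$, with $h\in\mathbb Z_{2H}$, be the flat slice which is $+$ for $h<z\le h+H$. We study

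$$G_L(h,h')=\langle h|\mathsf T^L|h'\rangle ,$$

and continue each configuration by flat slices for $x\le0$ and $x\ge L$.

Represent a broken bond by the closed unit plaquette which bisects it. A *bubble* is a connected set of plaquettes which is the boundary of a finite set of sites. All vertical loops cross a given component of the plaquette set with the same parity. Hence one component, the interface $I$, runs from $x=-\infty$ to $x=+\infty$. Any other component is finite and, since it avoids $I$, does not separate the two ends. It is therefore a bubble.

Let $\Xi_L$ be the partition function of the bubble gas alone. Let $\Phi(D)$ be the sum of its cluster terms with union $D$, so that $|\Phi(D)|\le e^{-(\beta-c)|D|}$. Then

$$G_L(h,h')=\Xi_L\,e^{-\beta LP}\sum_Ie^{-\beta e(I)}\prod_{D\cap I\ne\emptyset}\big[1+\big(e^{-\Phi(D)}-1\big)\big],\tag{2.2}$$

where $e(I)$ counts the plaquettes in excess of one per column. We expand the product and call the selected sets $D$ *decorations*.

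The *shadow* of a decorated interface is the projection on the $(x,y)$ base of its vertical plaquettes, of its columns with more than one horizontal plaquette, and of its decorations. Off the shadow the interface is flat, with a locally constant label $h$. A *polymer* $\Gamma$ is a decorated interface with connected nonempty shadow, taken modulo vertical shifts. Its size and weight are

$$\|\Gamma\|=e(I)+\sum|D|,\qquad W(\Gamma)=e^{-\beta e(I)}\prod\big(e^{-\Phi(D)}-1\big).$$

The base is a strip or an annulus. Consequently each component of the complement of a connected shadow meets that shadow along a connected border, on which the label is constant. We can therefore isolate any component of a shadow by flattening everything else. Conversely, polymers with disjoint shadows can be assembled in exactly one way, given the label at the left end, by adding the height jumps which they produce. This is Dobrushin's decomposition (Refs. 5-6). The weight in (2.2) factorizes over polymers.

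The plaquettes of a polymer over and adjacent to its shadow form a connected set of at most $c\|\Gamma\|$ elements. Hence at most $e^{cn}$ polymers of size $n$ cover a given vertex of the base. Since $|W(\Gamma)|\le e^{-(\beta-c)\|\Gamma\|}$, the expansion (2.1) applies, uniformly in $H$. It also applies for $H=\infty$.

Let the *charge* $q(\Gamma)$ be the change of label from left to right, taken in $(-H,H]$. Each of the $P$ rows then contains at least $|q|$ vertical plaquettes, so $\|\Gamma\|\ge|q|P$. Charges add modulo $2H$. For $k=\pi j/H$ we obtain

$$\hat G_L(k)\equiv\sum_{h'}e^{ik(h'-h)}G_L(h,h')=\Xi_L\,e^{-\beta LP}\exp\sum_Y\phi(Y)\cos kq(Y),\tag{2.3}$$

where the clusters lie within the cylinder, and we used the reflection $x\to-x$. Charged clusters have size at least $P$. Inverting (2.3) therefore gives, for $L\le P^2$,

$$\frac{G_L(h,h\pm1)}{G_L(h,h)}\le e^{-(\beta-c)P},\qquad \sum_{h':\,|h'-h|\ge2}\frac{G_L(h,h')}{G_L(h,h)}\le e^{-2(\beta-c)P}.\tag{2.4}$$

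## 3. The Antiperiodic Multiplet

In this section we identify the leading eigenvalues. Summing clusters over their positions along the cylinder yields

$$\Xi_L\simeq{\rm const}\times\Lambda_b^L,\qquad \hat G_L(k)\simeq\Xi_L\,e^{-LE(k)+b(k)},\tag{3.1}$$

with relative errors $O(HPe^{-(\beta-c)L})$. Here $\ln\Lambda_b$ is the bubble contribution per unit length, and

$$E(k)=\beta P-{\sum_Y}'\phi(Y)\cos kq(Y).$$

The prime means summation modulo translations along $x$. The end term obeys $b(k)-b(0)=O(e^{-(\beta-c)P})$.

The vertical shift commutes with $\mathsf T$, and $\hat G_L(k)$ is the expectation of $\mathsf T^L$ in a unit vector of vertical momentum $k$. Letting $L\to\infty$ in (3.1), we see that each of the $2H$ momentum sectors contains the eigenvalue $\Lambda_be^{-E(k)}$.

A charged cluster of size less than $2P$ contains exactly one charged polymer, of charge $\pm1$. Let $t$ be the primed sum over all clusters containing one polymer of charge $+1$ and otherwise only neutral polymers. Differentiating $\ln Z$ with respect to the weight of that polymer gives

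$$t={\sum_{q(\Gamma)=1}}'\,W(\Gamma)\prod_Ye^{-\phi(Y)},\tag{3.2}$$

where $Y$ runs over the clusters of neutral polymers whose shadows meet that of $\Gamma$. Regard $k$ as a real variable and use $|\sin qk|\le|q\sin k|$. Then

$$E'(k)=2\sin k\,\big[t+O(e^{-2(\beta-c)P})\big].\tag{3.3}$$

Section 4 shows that $t$ is positive and much larger than the error. Thus $E$ is even and strictly increasing on $[0,\pi]$, and

$$E(k)-E(0)=4t\sin^2(k/2)\,\big[1+O(e^{-(\beta-c)P})\big].\tag{3.4}$$

We must still exclude other large eigenvalues. Put $\Lambda_0=\Lambda_be^{-E(0)}$, and consider ${\rm Tr}\,\mathsf T^P$, the partition function of a cylinder closed up after $P$ slices. Let $I$ now be the union of the components which are not bubbles. Each of them is crossed an odd number of times by all translates of some noncontractible loop, so it has at least $P$ plaquettes.

If every shadow component has size less than $P$, none of them winds around or crosses the base. We then have the previous gas of neutral polymers, with $2H$ choices of the outer label. By (2.1), these terms sum to $2H\Lambda_0^P[1+O(e^{-(\beta-c)P})]$.

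In the remaining terms, flatten the small shadow components and fix the large ones, of total size $n\ge P$. There are at most $n/P$ large shadow components and at most $1+n/P$ components of $I$. Locating each costs a power of $P$, so there are at most $e^{cn}$ such configurations. They change the partition function of the small polymers by a factor of at most $e^{cn}$. Their relative contribution is therefore $O(e^{-(\beta-c)P})$.

By (3.4), the $2H$ eigenvalues already found account for the trace to this accuracy. All eigenvalues are positive, so the others satisfy

$$\sum_{\rm others}(\Lambda/\Lambda_0)^P\le e^{-(\beta-c)P}.\tag{3.5}$$

To finish the proof of Theorem 1 we only have to evaluate $t$.

## 4. Step Free Energy, Step Stiffness, and the Power w

We evaluate (3.2) by a renewal argument of Ornstein-Zernike type (cf. Refs. 7, 8, 14). Write each factor as $1+(e^{-\phi(Y)}-1)$ and expand. Then $t$ is a sum over *dressed steps*, each a polymer of charge 1 with a set of clusters attached to its shadow.

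The polymer has at least one excess plaquette in each row. Let $n$ count its further excess plaquettes, plus the sizes of all decorations and attached clusters. Call a row $y$ *plain* if the only contribution to the shadows in the open strip $|y'-y|<\frac12$ is one vertical plaquette of the interface. Every other row contributes at least 1 to $n$. Dressed steps without a plain row thus have total weight $O(e^{-2(\beta-c)P})$, and can be dropped.

Cut the step along the center lines of its plain rows. Nothing crosses a cut except two flat sheets and the plaquette between them. Within each piece the shadow joins the entrance to the exit, because it separates different labels. Hence the pieces can be chosen independently, and their weights multiply. They are the same pieces as on an infinite base.

A piece which advances $l$ rows and is displaced by $\Delta$ along $x$ has $l\le n+1$ and $|\Delta|\le n$. Write its weight as $e^{-\beta l}\widetilde W$. By (2.1) and the count of polymers, the sum of $|\widetilde W|$ over pieces with a given $n\geq1$ is at most $e^{-(\beta-c)n}$. The only piece with $n=0$ is straight. Those with $n=1$ are the two unit kinks, with $l=1$ and $\Delta=\pm1$. Therefore

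$$K(\zeta,\theta)\equiv\sum_{\rm pieces}\widetilde W\zeta^le^{i\theta\Delta}=\zeta\,(1+2e^{-\beta}\cos\theta)+O(e^{-2\beta})\tag{4.1}$$

is analytic for $|\zeta|\le2$ and $|{\rm Im}\,\theta|\le1$. It is even in $\theta$, by a half-turn about the $y$ axis combined with spin reversal.

By Rouché's theorem, $K=1$ has exactly one root $\zeta_0(\theta)$ in this disc. It is simple, analytic in $\theta$, and real for real $\theta$. Define

$$\tau(\theta)=\beta+\ln\zeta_0(\theta)=\beta-2e^{-\beta}\cos\theta+O(e^{-2\beta}).\tag{4.2}$$

Cauchy's estimates give the same error for the derivatives. On $[-\pi,\pi]$, then, $\tau$ has a unique minimum, at $\theta=0$, and this minimum is nondegenerate.

Pieces with $n<H/2$ do not feel the vertical period. For $H\ge\ln P$, replacing $\tau$ by its $H=\infty$ value thus changes it by $O(P^{-3})$. We make this replacement and put

$$s=\tau(0),\qquad 1/\kappa=\tau''(0).$$

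For periodic sides the pieces form a ring of length $P$ with zero total displacement. The piece covering a marked row can be placed in $l$ ways. So $e^{\beta P}t$ is the $\theta$-average of the coefficient of $\zeta^P$ in $\zeta\partial_\zeta K/(1-K)$. Moving the contour to $|\zeta|=2$, and applying Laplace's method to the pole term, gives

$$t\simeq\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,e^{-P\tau(\theta)}=\sqrt{\frac{\kappa}{2\pi P}}\;e^{-sP}\,[1+O(1/P)].\tag{4.3}$$

The circle itself contributes only $O(2^{-P}e^{-\beta P})$.

For free sides the displacement is unconstrained, and there are two end pieces, each running from a side to the nearest plain row. Let $B(\zeta)$ be their generating function, with one factor $\zeta$ for each row which is not plain. The same bounds apply. No end piece has $n=1$, so $B=1+O(e^{-2\beta})$. Now $e^{\beta P}t$ is the coefficient of $\zeta^{P-1}$ in $B^2/[1-K(\zeta,0)]$, and hence

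$$t=Ae^{-sP}\,[1+O(1/P)],\tag{4.4}$$

$$A=\frac{B(\zeta_0)^2}{\partial_\zeta K(\zeta_0,0)}=1-2e^{-\beta}+O(e^{-2\beta}),\qquad \zeta_0=\zeta_0(0).\tag{4.5}$$

Relations (3.4), (3.5), (4.3) and (4.4) prove Theorem 1.

The parameters $s$ and $\kappa$ have their usual meaning. Suppose the sides are frozen so as to pin a step with its ends offset by $pP$, as in Ref. 8. Only the end pieces change. The step partition function is then the $\theta$-integral of $e^{-P[\tau(\theta)+ip\theta]}$ against an analytic amplitude close to 1. For small $p$ its saddle point gives the free energy $s+\frac12\kappa p^2+O(p^4)$ per row.

Note also that the integral in (4.3) develops its power $P^{-1/2}$ only for $P\gg\kappa$. This is consistent with the apparent value $w=0$ found for small periodic systems at low temperatures in Ref. 3.

## 5. Repulsion of the Interface by the Walls

From now on the sides are periodic. We compare the walled cylinder with an antiperiodic one of much larger height $M=10H+P^5$, whose seam lies outside the layers $0,\dots,H+1$. The quantities $G$, $E$, $b$ and $t$ will refer to height $M$. Put $\ell=\lceil P^{1.1}\rceil$. In this section $L$ is $\ell$ or $2\ell$. An error is *superexponentially small* if it is $O(e^{-aP})$ for every $a$.

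Three standard inequalities are needed (Ref. 15).

- **FKG.** In a ferromagnet, increasing functions are positively correlated, and their means increase with the boundary or pinned spins.
- **GHS.** If all boundary and pinned spins are $-$, pinning further spins to $-$ lowers the truncated pair correlations.
- **Griffiths.** If $Z'$ is obtained from a ferromagnet $Z$ with $+$ boundary spins by reversing some couplings and boundary spins, then $|\langle\sigma_X\rangle'|\le\langle\sigma_X\rangle$ for every product of spins $\sigma_X$.

Differentiating in a field, the last inequality shows that $Z'/Z$ cannot increase when a spin is pinned, to either value in $Z'$ and to $+$ in $Z$ (cf. Ref. 16).

Let $\mathsf T_{per}$ be the transfer matrix of height $M$ with periodic vertical boundary conditions, and $\mathsf T_{++}$ that of height $H$ with two $+$ walls. Define

$$g_L(h,h')=\frac{G_L(h,h')}{\langle+|\mathsf T_{per}^L|+\rangle},\qquad g^\pm_L(h,h')=\frac{\langle h|\mathsf T_\pm^L|h'\rangle}{\langle+|\mathsf T_{++}^L|+\rangle}.$$

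The first denominator is $\Xi_L$ up to a superexponentially small relative error, because components other than bubbles have at least $MP$ plaquettes.

We also introduce two *probe* spins in one column, $\sigma_a$ at $z=0$ and $\sigma_b$ at $z=H+1$. Let $\chi$ be the indicator of $\sigma_a=-$, $\sigma_b=+$, and let $\chi'$ be that of $\sigma_a=\sigma_b=+$. Place the probes in the middle slice of a cylinder of length $2\ell$. Denote by $\bar\chi$ the mean of $\chi'$ in the periodic system with $+$ ends. Write the mean of $\chi$ in the antiperiodic system with ends $h,h'$ as $\bar\chi\,[1-V(h,h')]$.

Pinning the probes, and then all spins outside $1\le z\le H$, shows that

$$0\le V\le1,\qquad g_L^\pm\le g_L,\qquad g^\pm_{2\ell}\le g_{2\ell}\,(1-V).\tag{5.1}$$

**Proposition.** *Fix $\delta>0$, let $\delta P\le d\le P/3$, and put $J_d=\{d,\dots,H-d\}$, which may be empty. Then*

$$g^\pm_L(h,h')\ge\big(1-e^{-md+o(P)}\big)\,g_L(h,h')\qquad(h,h'\in J_d,\ |h-h'|\le1),\tag{5.2}$$

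$$V(h,h)\ge e^{-md-o(P)}\qquad(h\in\mathbb Z_{2M}\setminus J_d).\tag{5.3}$$

The proof occupies the rest of this section. For $|h-h'|\le1$, interfaces and bubble clusters with more than $P^3$ plaquettes have superexponentially small weight, by Peierls counting. Smaller ones do not feel the vertical period. To this accuracy we may set $M=\infty$ in $g_L$, and in the mean of any spin within distance $M/2$ of the interface.

Let $\mu_{h,h'}$ be the resulting Gibbs measure, and $\mu^-$, $\mu^+$ the measures with uniform ends. All are limits of ferromagnets with a remote top and bottom, so FKG applies to them.

*Bulk correlations.* On $\mathbb Z^3$, the spectral representation given by reflection positivity (Ref. 17) shows that $m$ exists, and that $\langle\sigma_v;\sigma_{v'}\rangle\le e^{-mn}$ for sites at vertical distance $n$.

In any of our geometries, $\ln[\langle\sigma_v\sigma_{v'}\rangle/\langle\sigma_v\rangle\langle\sigma_{v'}\rangle]$ in the $-$ phase is a sum over bubble clusters enclosing both sites. This follows from (2.1) on reversing the signs of the bubbles which enclose them. Such a cluster has at least $4n$ plaquettes, so $m\ge4\beta-c$. Conversely, reversing one neighbor changes the conditional mean of a spin by at least $\tanh3\beta-\tanh2\beta\ge e^{-4\beta}$. By FKG the correlation then falls by at most a factor $2e^{4\beta}$ per layer, so $m\le4\beta+c$.

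Now let $y$ be periodic and $L=\infty$. Clusters which miss some row lift to $\mathbb Z^3$. The others have at least $4P$ plaquettes. The logarithm above is therefore the sum of its $\mathbb Z^3$ values over at most two images of $v'$, with error $O(e^{-4(\beta-c)P})$. Restoring the $-$ ends lowers the correlation, by GHS, and changes it only superexponentially in the middle slice. For $n\le P/2$ we conclude that

$$\langle\sigma_v;\sigma_{v'}\rangle^-\le Ce^{-mn}\ \ \text{always},\qquad \langle\sigma_v;\sigma_{v'}\rangle^-\ge e^{-mn-o(P)}\ \ \text{within a column of the middle slice}.\tag{5.4}$$

*Proof of (5.3).* Expand $\chi$ and $\chi'$ in products of spins, and apply Griffiths' inequality to each term. This gives $4V\ge\langle\sigma_a\rangle-\langle\sigma_a\rangle^-$ and $4V\ge\langle\sigma_b\rangle^+-\langle\sigma_b\rangle$.

If $h\notin J_d$, one probe is either within distance $d$ of the interface or in the wrong phase. By symmetry we may take it to be $a$. Under $\mu_{h,h}$ the magnetization increases with $z$, by FKG, and is odd about $z=h+\frac12$. It therefore suffices to place $a$ a distance $d$ below the site $v$ at height $h+1$, where $\langle\sigma_v\rangle\ge0$.

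Conditioned on $\sigma_v$, the measure $\mu_{h,h}$ dominates $\mu^-$. The conditional mean of $\sigma_a$ under $\mu^-$ is an affine function of $\sigma_v$. Hence

$$\langle\sigma_a\rangle-\langle\sigma_a\rangle^-\ge\frac{\langle\sigma_a;\sigma_v\rangle^-}{\langle\sigma_v;\sigma_v\rangle^-}\big(\langle\sigma_v\rangle-\langle\sigma_v\rangle^-\big)\ge\tfrac12\langle\sigma_a;\sigma_v\rangle^- ,$$

and (5.4) proves (5.3).

*Effect of a wall on the bulk.* Let $\mathcal B$ be the event that the layer $z=0$ is entirely $-$, and put $p=\mu^-(\mathcal B)$. Below, $u$ denotes bounds of the form $e^{-md+o(P)}$.

Pinning $\sigma_{v'}$ to $-$ lowers $\langle\sigma_v\rangle$ by $\langle\sigma_v;\sigma_{v'}\rangle/(1-\langle\sigma_{v'}\rangle)$. Pin the layer one site at a time, and use GHS and (5.4). Conditioning $\mu^-$ on $\mathcal B$ then lowers the mean of a spin at height $n\le P/2$ by at most $CLPe^{-mn}$. This remains true if other spins are already pinned to $-$. It has two consequences.

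First, for every configuration $\eta$ of the layer $z=d$,

$$\mu^-(\mathcal B\,|\,\eta)\le(1+u)\,p .\tag{5.5}$$

Indeed, the left side is largest when $\eta$ is all $-$. Its ratio to $p$ is then $\mu^-(\eta\,|\,\mathcal B)/\mu^-(\eta)$, a product of at most $LP$ conditional ratios, each at most $1+CLPe^{-md}$.

Second, for a set $S$ in the layer at height $n\le P/2$,

$$\mu^-(\mathcal B\,|\,\sigma_S=+)\ge\big(1-e^{C|S|}LPe^{-mn}\big)\,p .\tag{5.6}$$

Here the ratio to $p$ is $\mu^-(\sigma_S=+\,|\,\mathcal B)/\mu^-(\sigma_S=+)$. A monotone coupling bounds the difference of these two probabilities by the sum of the single-site changes, and the denominator is at least $e^{-C|S|}$.

We will use (5.6) after showing that the $+$ phase reaches toward the wall only through a small set $S$.

*Volume of the protrusions.* Remove the bubbles, and let $\mathcal V$ count the sites at which the configuration differs from the flat one. Decompose the undecorated interface into its polymers. Let $v_i$ be the same count for the $i$th of them alone, and $e_i$ its excess. Since height jumps add, $\mathcal V\le\sum v_i$.

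Each line parallel to $x$ which contributes to $v_i$ is cut by a vertical plaquette, so $v_i\le Le_i$. Also $v_i\le e_i^3$: a neutral polymer has $v_i\le e_i^2$, and a charged one has $e_i^2\ge P^2\ge L$.

Insert the factor $\exp(\sum v_i/L)$ in (2.3) at $k=0$. It multiplies each weight $W(\Gamma)$ by at most $e^{\|\Gamma\|}$, and changes the logarithm by at most

$$L^{-1}\sum_Y|\phi(Y)|\,\|Y\|^3e^{\|Y\|}\le cP .$$

Together with (2.4), this bounds the $\mu_{d,d}$-mean of $e^{\mathcal V/L}$ by $2e^{cP}$. Therefore $\mathcal V\le P^{2.2}$, except with superexponentially small probability.

*One wall.* Put $r=\lceil P^{0.9}\rceil$. For $z\le d$, let $\mathcal C_z$ be the set of sites joined to the $+$ boundary by a path of $+$ spins at heights at least $z$. Let $S_z$ be its part in layer $z$. Descend from $z=d$, and stop at the first layer with $|S_z|\le P^{1.3}$. The sites of $S_z$ stay $+$ when the bubbles are removed, so $\sum_{z\le d}|S_z|\le\mathcal V$. Thus we stop within $r$ layers, except with superexponentially small probability.

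The stopping event and $\mathcal C_z$ are determined by the spins in $\mathcal C_z$ and by its neighbors at heights at least $z$, which are $-$. Given these, the layers below are distributed as in $\mu^-$, conditioned on $S=S_z$ being $+$ and on some other spins being $-$. By FKG, the conditional probability of $\mathcal B$ is at least $\mu^-(\mathcal B\,|\,\sigma_S=+)$.

Repeat the descent under $\mu^-(\,\cdot\,|\,\sigma_S=+)$, now following the $+$ cluster of $S$ and stopping when a layer has at most $P^{0.9}$ of its sites. Suppose this fails for $r$ layers. Choose one enclosing bubble for each site of $S$. The union of their interiors has more than $P^{0.9}$ sites, and so a perimeter of at least $P^{0.45}$, in each of those layers. The distinct bubbles chosen therefore have total size at least $P^{1.35}$.

Under $\mu^-$, Peierls' bound gives this event a probability of at most

$$e^{-P^{1.35}}\prod_{v\in S}\Big(1+\sum_{b\ {\rm encloses}\ v}e^{-(\beta-1)|b|}\Big)\le2^{|S|}e^{-P^{1.35}} .$$

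Conditioning on $\sigma_S=+$ multiplies it by at most $e^{CP^{1.3}}$, so it remains superexponentially small.

We have now reached a set of at most $P^{0.9}$ sites at height at least $d-2r$. The same domination argument and (5.6) give

$$\mu_{d,d}(\mathcal B)\ge(1-u)\,p .\tag{5.7}$$

*Two walls.* Let $\mathcal B'$ and $\mathcal B_+$ be the events that the layers $H+1$ and $0$, respectively, are entirely $+$. The regions beyond these layers cancel in the ratio, so that

$$g_L^\pm/g_L=\mu_{h,h'}(\mathcal B\cap\mathcal B')\,/\,\mu^+(\mathcal B_+\cap\mathcal B') .$$

By (5.5) the denominator is at most $(1+u)p^2$.

Given the layers $d$ and $H+1-d$, the events $\mathcal B$ and $\mathcal B'$ are independent. Write their conditional probabilities as $pF$ and $pF'$. By (5.5), $F,F'\le1+u$. By FKG, (5.7) and symmetry, both have mean at least $1-u$. Averaging the inequality $(1+u-F)(1+u-F')\ge0$ shows that $FF'$ has mean at least $1-3u$. This proves (5.2).

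## 6. Spectrum with ± Boundary Conditions

We now bound each eigenvalue from below variationally, and bound the trace from above by means of the probes. The two bounds together determine the spectrum. Call an error *negligible* if it is $O(e^{-5\beta P/4})$. Such errors are exponentially smaller than $t$.

Let $\Lambda_{++}$ be the largest eigenvalue of $\mathsf T_{++}$. With $++$ walls only bubbles occur, apart from sheets of at least $LP$ plaquettes when the cylinder is closed up. The bubble expansion thus gives

$$\langle+|\mathsf T_{++}^L|+\rangle\simeq{\rm const}\times\Lambda_{++}^L,\qquad {\rm Tr}\,\mathsf T_{++}^L\simeq\Lambda_{++}^L ,$$

with superexponentially small relative errors. This holds at $L=\ell$, and hence for all larger $L$. We measure the eigenvalues of $\mathsf T_\pm$ by

$$\Lambda_j=\Lambda_{++}\,e^{-E(0)-\mathcal E_j},\qquad 1/\xi_j=\mathcal E_j-\mathcal E_0 .$$

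Let $\mathcal L$ be the lattice Laplacian in $h$, with symbol $2-2\cos k$. On $n$ consecutive labels its Dirichlet eigenvalues are

$$\omega_j(n)=4\sin^2\frac{\pi(j+1)}{2(n+1)},\qquad 0\le j<n .$$

Let $\tilde g_L$ be the circulant matrix with symbol $\exp\{b(k)-b(0)-L[E(k)-E(0)]\}$. For $L\ge\ell$ it is $g_L$ normalized, up to superexponentially small errors. By (3.4), as quadratic forms,

$$\tilde g_L=1+o(1),\qquad \tilde g_L-\tilde g_{L'}=[1+o(1)]\,(L'-L)\,t\,\mathcal L\qquad(0\le L<L'\le2\ell).\tag{6.1}$$

*Variational bound.* Let $n=|J_d|$, and use the trial vectors $\mathsf T_\pm^{\ell/2}\sum_{h\in J_d}f_h|h\rangle$ for the operator $\mathsf T_\pm^\ell$. Their Rayleigh quotients are ratios of the forms $g^\pm_{2\ell}$ and $g_\ell^\pm$. By (2.4), (5.1) and (5.2), these forms, normalized as above, differ from $\tilde g_{2\ell}$ and $\tilde g_\ell$ by at most $e^{-md+o(P)}$ in norm. The min-max principle and (6.1) yield

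$$\mathcal E_j\le[1+o(1)]\,t\,\omega_j(n)+e^{-md+o(P)},\qquad 0\le j<n .\tag{6.2}$$

*Trace bound.* Take $L=2\ell R\le e^{1.1\beta P}$, with $R$ an integer. Release all wall spins except the two probes in every $2\ell$-th slice. By Griffiths' inequality,

$$\frac{{\rm Tr}\,\mathsf T_\pm^L}{{\rm Tr}\,\mathsf T_{++}^L}\le\frac{{\rm Tr}\,(\mathsf T_{ap}^\ell\,\chi\,\mathsf T_{ap}^\ell)^R}{{\rm Tr}\,(\mathsf T_{per}^\ell\,\chi'\,\mathsf T_{per}^\ell)^R}.$$

The trial vector $\mathsf T_{per}^\ell|+\rangle$ shows that the operator in the denominator has an eigenvalue of at least $\bar\chi\Lambda_b^{2\ell}$, up to a superexponentially small relative error. Therefore

$$\sum_je^{-L\mathcal E_j}\le[1+o(1)]\,{\rm Tr}\,\mathsf M^R,\qquad \mathsf M=\bar\chi^{-1}U\chi U,\qquad U=(\mathsf T_{ap}/\Lambda_0^{ap})^\ell .\tag{6.3}$$

Let $\Pi$ project on the antiperiodic multiplet. By (3.5), replacing $\mathsf M$ by $\Pi\mathsf M\Pi$ makes a superexponentially small error in trace norm.

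The vectors $\Pi|h\rangle$ form a basis of the multiplet, with Gram matrix proportional to $\tilde g_0$. The error term in (3.1) shows that $\|U(1-\Pi)|h\rangle\|/\|\Pi|h\rangle\|$ is superexponentially small. To the same accuracy, the form of $1-\mathsf M$ in this basis is thus

$$\tilde g_0-\tilde g_{2\ell}+Q,\qquad Q(h,h')=\tilde g_{2\ell}(h,h')\,V(h,h').$$

We claim that the diagonal of $Q$ dominates. By (2.4), the entries with $|h-h'|\ge2$ are negligible, and those with $|h-h'|=1$ are at most $e^{-(\beta-c)P}V(h,h')$. Put $d_1=\lfloor P/8\rfloor$.

If two adjacent labels both lie in $J_{d_1}$, then (5.1) and (5.2) give $V(h,h')\le e^{-(\beta/2-c)P}$, and their entry is negligible. Otherwise both lie outside $J_{d_1+1}$. By (5.3), both diagonal entries then exceed $e^{-(\beta/2+c)P}$, which is far larger than the entry between them. Thus $Q\ge\frac12\,{\rm diag}\,V(h,h)$, up to a negligible error.

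Now take $\delta P\le d\le(s-\epsilon)P/m$, with $\epsilon>0$ fixed. By (5.3) and (6.1), the form of $1-\mathsf M$ is at least

$$[1-o(1)]\,\big(2\ell t\,\mathcal L+v\,\mathbf 1_{h\notin J_d}\big),\qquad v=e^{-md-o(P)},$$

up to a negligible error. Two bonds join $J_d$ to its complement. On each of them use

$$4\ell t\,|f_{\rm in}f_{\rm out}|\le\tfrac12vf_{\rm out}^2+8(\ell t)^2v^{-1}f_{\rm in}^2 .$$

The ratio $\ell t/v$ is exponentially small, whereas $\omega_0(n)$ is at least an inverse power of $P$. So the first $n$ eigenvalues of $1-\Pi\mathsf M\Pi$ on the multiplet are at least $[1-o(1)]\,2\ell t\,\omega_j(n)$, and the others are at least $v/3$. Substitution in (6.3) gives

$$\sum_je^{-L\mathcal E_j}\le[1+o(1)]\sum_{j<n}e^{-[1-o(1)]Lt\omega_j(n)}+4M\exp\big(-Le^{-md-o(P)}\big)+o(1).\tag{6.4}$$

*Proof of Theorem 2(a).* Use (6.2) with $d=\lfloor(s+\epsilon)P/m\rfloor$ and (6.4) with $d=\lfloor(s-\epsilon)P/m\rfloor$. Both choices are allowed, since $s/m<\frac13$. As the bounds hold for every fixed small $\epsilon$, they also hold when $\epsilon\to0$ sufficiently slowly. Both windows then contain $N[1+o(1)]$ labels. The last term in (6.2) is $o(t\omega_0)$, and the middle term in (6.4) tends to zero for $Lt\ge\frac15$.

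Write $\omega_i=\omega_i(N)$. Take any sequence $0\le j\le(1-\delta)N$, and choose $L\simeq1/(t\omega_j)$. Note that $\omega_i/\omega_j\ge(2/\pi)^2(i+1)^2/(j+1)^2$. Consequently the right side of (6.4) equals

$$\sum_{i<N}e^{-\omega_i/\omega_j}+o(j+1),$$

and so does the sum of the termwise lower bounds on $e^{-L\mathcal E_i}$ supplied by (6.2). The terms $e^{-L\mathcal E_i}$ therefore exceed their lower bounds by only $o(j+1)$ in total.

Suppose that $\mathcal E_j\le(1-\eta)t\omega_j$ along a subsequence, for some fixed $0<\eta<1$. By concavity of the sine, at least $\eta(j+1)/4$ indices $i\le j$ have $\omega_i\ge(1-\eta/2)\omega_j$. For each of them $\mathcal E_i\le\mathcal E_j$, so its term exceeds its lower bound by at least

$$e^{-(1-\eta)}-e^{-(1-\eta/2)}-o(1)\ge\eta/6 .$$

This is a contradiction. Hence $\mathcal E_j=[1+o(1)]\,t\omega_j$, uniformly in $j$. Finally, for $j\ge1$,

$$\omega_j-\omega_0=4\sin\frac{\pi(j+2)}{2(N+1)}\,\sin\frac{\pi j}{2(N+1)}\ge\tfrac12\omega_j ,$$

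so subtracting $\mathcal E_0$ preserves the relative error. With (4.3), this proves (1.4).

*Proof of Theorem 2(b).* Put $\lambda=m(\rho-\nu)/2$, so that $0<\lambda<s$, and let $\epsilon$ be small.

For $d\simeq(\lambda-\epsilon)P/m$ the window has more than $j$ labels. Then (6.2) gives $\mathcal E_j\le e^{-(\lambda-2\epsilon)P}$.

For $d\simeq(\lambda+\epsilon)P/m$ and $L\simeq e^{(\lambda+2\epsilon)P}$, the right side of (6.4) is at most $j-\epsilon P/m$. This forces $\mathcal E_j\ge e^{-(\lambda+3\epsilon)P}$, since otherwise the first $j$ terms on the left would already sum to $j[1-o(1)]$. Thus $\mathcal E_j=e^{-\lambda P+o(P)}$.

It remains to check that $\mathcal E_0$ is much smaller. Since $\nu>0$, the last window is nonempty for a small fixed $\epsilon$, and (6.2) gives $\mathcal E_0\le e^{-(\lambda+\epsilon/2)P}$. Taking $L\simeq1/t$ in (6.4) gives $\mathcal E_0\ge-2t\ln(2H)$. Hence $|\mathcal E_0|=o(\mathcal E_j)$, and (1.5) follows.

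Our derivation requires convergent low-temperature expansions, so it does not reach the roughening temperature or describe the cross-over there. It also leaves open the case of $\pm$ walls with free sides, and the first $o(P)$ correlation lengths when $H/P\le\rho_c$.
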